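\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cP}{\mathcal{P}}

\title{\bf Sample Size Consistency Forces Abrupt Change in Markov Sequences of Random Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A prior for a temporal sequence of clusterings is often required to have a prescribed exchangeable marginal, to be Markov, and to let the partitions evolve gently. We ask when it can also be sample size consistent, so that the law of a group of units does not depend on how many other units are in the study. This is possible exactly when the marginal is that of $k$ equally likely labels. For every other marginal, including those of the Dirichlet and Pitman--Yor processes, a fixed share of all change must occur in steps that alter a fixed proportion of all pairs of units, however slowly the chain is run. We assume neither reversibility, time homogeneity nor the Feller property. Higher order dependence does not help unless the memory is as long as the time the partition takes to change. For Pitman--Yor marginals we give explicit bounds and show that split--merge dynamics are the gentlest reversible models. A dependent Dirichlet process shows that all the other requirements can be met once the Markov property is given up.
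\end{abstract}

\section{Introduction}

This article determines when a Markov model for a sequence of random partitions can evolve gently and still be sample size consistent. The question arises from Page, Quintana and Dahl (2022), who argued that time-varying partitions should be modeled directly. Their temporal random partition model (tRPM) holds each unit in place with probability $\alpha$ and reallocates the rest according to a chosen exchangeable partition probability function (EPPF). Every partition then has that EPPF as its marginal, the sequence is Markov, and few units move at each step when $\alpha$ is near one.

Their construction rests on the sample size consistency of the EPPF, but the joint law does not inherit this property (Section~\ref{toy}). Enrolling another unit changes the prior for the existing ones, and there is no population process from which all samples could have been drawn. One might hope to repair this with a better transition kernel, or with the higher order dependence that those authors suggest as an extension. We show that no such repair exists.

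Existing models fall into two groups. The tRPM and its extensions (Paganin et al.\ 2023; Toto and Canale 2025) move units individually and are specified for a fixed number of units. The second group is consistent, but changes whole clusters at a time. It includes the split--merge processes of Berestycki (2004), Bertoin (2008) and Teh et al.\ (2011), and the model of Giampino et al.\ (2024), which occasionally redraws the entire partition. Franzolini et al.\ (2023) give a general consistent construction for dependent partitions. Our results show that the tradeoff between the two groups cannot be avoided.

The closest theoretical work is the structure theory of Crane (2014), Crane and Towsner (2018) and Lin (2026). These authors assume that the transition probabilities of a subsample ignore all other units, which is the Feller property, or strong lumpability. Consistency of a prior asks for less. It only requires weak lumpability in the sense of Kemeny and Snell (1960), and so allows a unit's move to depend on the rest of the sample, as P\'olya urn reallocation does. An impossibility theorem must cover such kernels, and they are the main difficulty here. In spirit our result is a temporal counterpart of the theorem of Shalizi and Rinaldo (2013) on exponential random graph models.

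Section~\ref{model} states the results and explains the mechanism with a small example. Section~\ref{appl} applies them to the tRPM and gives a consistent alternative, and Section~\ref{concl} concludes. Complete proofs are in the Supplementary Material that follows.

\section{Joint Models for a Sequence of Partitions}\label{model}

Let $\cP_m$ be the set of partitions of $[m]=\{1,\ldots,m\}$, and write $12|3$ for $\{\{1,2\},\{3\}\}$. Throughout, $p$ is the EPPF of an exchangeable partition of $\mathbb N$. Subscripts list cluster sizes, so that $p_{21}=p(12|3)$ and $p_{211}=p(12|3|4)$. By Kingman's theorem (Pitman 2006, Chapter 2), $p$ is generated by random cluster frequencies $x_j$ with $\sum_jx_j\le1$. If $X$ is the frequency of the cluster of unit 1, then
\begin{equation}\label{king}
p_n=\E X^{n-1}=\E\sum_jx_j^n\quad(n\ge2),\qquad p_{22}=\E\sum_{j\ne l}x_j^2x_l^2 .
\end{equation}
We call $p$ \emph{uniform} if, for some fixed $2\le k<\infty$, it is the EPPF of independent labels uniform on $[k]$. Equivalently, $X$ is a constant in $(0,1)$. We write $PY(\sigma,M)$ for the Pitman--Yor EPPF with discount $0\le\sigma<1$ and concentration $M>-\sigma$. The Chinese restaurant process $CRP(M)$ is the case $\sigma=0$.

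\subsection{Consistent Markov Models}

\begin{definition}
A joint model with marginal $p$ specifies, for each $m$, a law for a sequence $(\rho_t)$ in $\cP_m$. This law is invariant under permutations of the units, and each $\rho_t$ has law $p$. The model is \emph{consistent} if deleting unit $m+1$ from the model for $m+1$ units gives the model for $m$ units. It is \emph{Markov} if the sequence is a Markov chain for each $m$, not necessarily time homogeneous.
\end{definition}

Consistency does not imply the Feller property. Suppose that at each step we draw $B\sim Beta(1,M)$ and send each unit, with probability $B$, to a single new cluster. This preserves $CRP(M)$ by the identity of Sethuraman (1994). Read backwards in time, the model is still consistent and Markov. But units 1 and 2 are then more likely to join from $13|2$ than from $1|2|3$.

A consistent model defines a sequence of partitions of $\mathbb N$. Let $Z_t^{ij}$ indicate that $i$ and $j$ share a cluster at time $t$. Let $D_t$ be the limit, as $m\to\infty$, of one minus the Rand index between $\rho_{t-1}$ and $\rho_t$. This is the proportion of pairs that change, and it exists by exchangeability. We have
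\[
\delta_t:=\E D_t=\Pr(Z^{12}\text{ changes at step }t),
\]
\[
\E D_t^2=\Pr(Z^{12}\text{ and }Z^{34}\text{ both change at step }t).
\]
For a stationary model, indexed by $t\in\mathbb Z$ and with $\delta>0$, we drop the subscript and put
\[
\kappa=\E D^2/\E D .
\]
Thus $\kappa$ is the expected proportion of pairs that change, given that one particular pair does. Gentle evolution means that $\kappa$ is small. Small $\delta$ is not enough, since a chain that rarely moves, and is redrawn completely when it does, has small $\delta$.

\begin{theorem}\label{main}
\begin{itemize}
\item[(a)] If $p$ is not uniform, there is a constant $c=c(p)>0$ such that every consistent Markov model with marginal $p$ satisfies
\[
\sum_{t=1}^T\E D_t^2\ \ge\ c\sum_{t=1}^T\E D_t\qquad\text{whenever}\quad\sum_{t=1}^T\E D_t\ge1 .
\]
In particular, $\kappa\ge c$ for every such model that is stationary.
\item[(b)] If $p$ is uniform, there are stationary consistent Markov models with marginal $p$ and arbitrarily small $\kappa$.
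\end{itemize}
\end{theorem}

If $\kappa\ge c$, then $\E[D\,\mathrm I(D\ge c/2)]\ge(c/2)\E D$. So a fixed share of all change comes from steps that alter at least a fraction $c/2$ of all pairs. Slowing the chain makes these steps rarer but does not make them smaller. The inequality in (a) also holds at every finite $m$, because the Rand distance for $m$ units has the same mean as $D_t$ and no smaller a second moment. Some condition on the total change is needed, since the Markov property does not constrain a single step.

\subsection{Approximate Consistency and Higher Order Dependence}

The obstruction is already present with four units, and it survives small violations of consistency. Call a change of partition \emph{elementary} if it can be made by moving one unit. Let $e_t$ be the probability that the partition of four units makes a change at step $t$ that is not elementary. In a consistent model,
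\begin{equation}\label{elem}
\E D_t^2\le e_t\le7\,\E D_t^{3/2},
\end{equation}
so that $\kappa\le e/\delta\le7\sqrt\kappa$ in the stationary case.

\begin{proposition}\label{four}
If $p$ is not uniform, there is $c_1=c_1(p)>0$ with the following property. Let $(\rho_0,\ldots,\rho_T)$ be a Markov chain on $\cP_4$, invariant under permutations, with all marginals equal to $p$. Suppose that its restrictions to $[2]$ and to $[3]$ are each within total variation distance $\Delta$ of some Markov chain. If $\sum_t\delta_t\ge1$, then
\[
\Delta+\sum_{t=1}^T(\delta_t^2+e_t)\ge c_1 .
\]
\end{proposition}

A model is Markov of order $r$ if, for each $m$, the future depends on the past only through the last $r$ partitions. Such a model can be gentle for a trivial reason: it can alternate forever between two nearby partitions. The next result shows that it cannot be gentle and also drift away from its starting point. Let $\delta(s)$ be the expected Rand distance at lag $s$.

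\begin{theorem}\label{order}
If $p$ is not uniform, there is $C=C(p)$ such that every stationary consistent model with marginal $p$ that is Markov of order $r$ satisfies
\[
\delta(\tau)\le C\delta\left(r+\tau\sqrt{r\kappa}\right)\qquad\text{for all }\tau\ge1 .
\]
\end{theorem}

Suppose that the steps accumulate, in the sense that $\delta(\tau)\ge\eta$ for some $\tau\le K/\delta$. Since $\delta\le\kappa$, the theorem gives $\eta\le C(r\kappa+K\sqrt{r\kappa})$. Hence
\[
r\ge c(p,\eta,K)/\kappa .
\]
A partition that renews itself in about $n$ steps, each of size about $1/n$, therefore needs a memory of order $n$.

\subsection{Size of the Changes for Pitman--Yor Marginals}

The constants above come from a compactness argument. For the most commonly used priors there is an explicit bound, and three time points suffice.

\begin{proposition}\label{explicit}
Let $(\rho_0,\rho_1,\rho_2)$ follow a consistent Markov model with marginal $PY(\sigma,M)$ and the same transition law at both steps. Then
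\[
e\ \ge\ \frac{(1-\sigma)(2-\sigma)}{12(M+2)(M+3)}\,\delta .
\]
\end{proposition}

For $CRP(M)$ this has the right order in $M$. The split--merge process of Teh et al.\ (2011), observed at short intervals, has $e/\delta\to3/\{(M+2)(M+3)\}$, which is 18 times the bound.

An exact constant is available under one further condition. Call a step of a consistent model \emph{local} if the conditional law of $Z_1^{12}$, given the partition of $[4]$ at time 0, depends only on $Z_0^{12}$, or if the same holds with the two times exchanged. Feller models and their time reversals are local.

\begin{proposition}\label{sharp}
Let $0<p_2<1$ and $\kappa_0=(p_4+p_{22}-p_2^2)/(p_2p_{11})$.
\begin{itemize}
\item[(a)] Every local step satisfies
\[
\E D^2=\kappa_0\,\delta+4\Pr(\text{1 and 2 separate while 3 and 4 join}).
\]
\item[(b)] The steps of a stationary reversible consistent Markov model are local.
\item[(c)] For $PY(\sigma,M)$, the infimum of $\kappa$ over the models in (b) is
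\[
\kappa_0=\frac{2}{(M+2)(M+3)} .
\]
\end{itemize}
\end{proposition}

For example, take $M=1$. In any reversible or Feller consistent model, a step that changes a given pair changes on average at least one sixth of all pairs.

\subsection{Toy Example with Three and Four Units}\label{toy}

Consider the tRPM with marginal $CRP(1)$. In the model for two units, a pair that is together stays together with probability $(1+\alpha^2)/2$. In the model for three units, Table 1 of Page et al.\ (2022) gives $(1+\alpha^2)/2+\alpha^2(1-\alpha)/9$. The excess appears because a third unit that stays in place tends to draw a reallocated unit back to its old cluster.

This reinforcement is what obstructs every other kernel too. Put $p_1=1$ and let
\[
\omega_n=\frac{p_{n+1}}{p_n-p_{n+1}}
\]
be the odds that unit $n+1$ joins the first $n$, given that they are together. Suppose that units move one at a time. Let $\nu$ be the rate at which a unit leaves a cluster mate, and $\beta$ the rate of the transfer $12|3\to13|2$. We show that consistency between two and three units forces $2\omega_1=\omega_2+\beta/\nu$. Consistency between three and four units then forces $\beta/\nu=\omega_3$, so that
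\begin{equation}\label{odds}
2\omega_1=\omega_2+\omega_3 .
\end{equation}
But $\omega_1\le\omega_2\le\omega_3$ for every EPPF, by \eqref{king} and the Cauchy--Schwarz inequality. So \eqref{odds} can hold only if there is no reinforcement at all, which is the uniform case.

\section{Applications}\label{appl}

\subsection{The Temporal Random Partition Model}

The one-step discrepancy in Section~\ref{toy} vanishes as $\alpha\to1$. Over the time scale on which the partitions change, the inconsistency does not.

\begin{corollary}
For each $M$ there are $c,K>0$ such that the tRPM with marginal $CRP(M)$ has the following property whenever $\alpha<1$ is close enough to one and $T\ge K/(1-\alpha)$. For $m=2$ or $m=3$, the law of the first $m$ units under the model for four units is at total variation distance at least $c$ from the model for $m$ units.
\end{corollary}

\begin{proof}
With four units, $\delta$ lies between two positive multiples of $1-\alpha$. Also $e\le6(1-\alpha)^2$, because a change that is not elementary needs two reallocations. Over the first $\lceil1/\delta\rceil$ steps we thus have $\sum_t\delta_t\ge1$ and $\sum_t(\delta_t^2+e_t)=O(1-\alpha)$. The models for two and three units are Markov, so Proposition~\ref{four} applies.
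\end{proof}

\subsection{A Consistent Model That Evolves Gently}

Fix $n\ge1$ and let $k_s\propto(n-|s|)_+$, with $\sum_sk_s^2=1$. Let $\zeta_{jt}$ and $\xi_{ijt}$, as processes in $t$, be independent copies of $\sum_sk_sN_{t+s}$, where the $N_t$ are independent standard normals. With $\Phi$ the normal distribution function, define stick-breaking variables and cluster labels by
\[
V_{jt}=1-\Phi(\zeta_{jt})^{1/M},\qquad c_{it}=\min\{j:\Phi(\xi_{ijt})\le V_{jt}\}.
\]
The ingredients are familiar. Gaussian copula weights appear in De Iorio et al.\ (2023), and allocation by thresholded Gaussian processes in Duan et al.\ (2007).

\begin{proposition}\label{ddp}
The partitions defined by the labels $c_{it}$ form a stationary consistent model with marginal $CRP(M)$. Partitions at lag $2n$ or more are independent, and $\delta\le\kappa\le C/n$ with $C$ depending only on $M$.
\end{proposition}

By Theorem~\ref{order}, this model is not Markov of any order below a fixed multiple of $n$. It also shows that dependent random measures can produce gently evolving partitions, provided the allocations persist as well as the weights. Franzolini et al.\ (2023) make a related point about preserving the identity of units.

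\section{Conclusions}\label{concl}

For any marginal that is not uniform, a model for a sequence of partitions must give up consistency, short memory or gentle evolution. With $CRP(M)$ marginals any two of the three can be kept. The tRPM gives up the first, the model of Proposition~\ref{ddp} the second, and split--merge dynamics the third. The choice should follow the application. For a fixed set of units, consistency may matter little. For a sample from a population whose clusters drift slowly, the partition of the sample cannot serve as a Markov state, and a further latent process is needed.

We have not found the best constant in Theorem~\ref{main}. In particular, we do not know whether $\kappa_0$ remains the infimum for Pitman--Yor marginals when steps that are not local are allowed.

\bigskip
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

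\section{Preliminary Results}

\subsection{Proof of Inequality (\ref{elem})}

A change is elementary exactly when all changed pairs contain a common unit. Otherwise the changed pairs include two disjoint pairs or form a triangle. This gives the lower bound. It also gives
\[
e_t\le3\E D_t^2+4\Pr(Z^{12},Z^{13},Z^{23}\text{ all change}).
\]
The adjacency matrix $B$ of the changed pairs in $[m]$ satisfies $\operatorname{tr}B^3\le(\operatorname{tr}B^2)^{3/2}$. Dividing by $m^3$, taking expectations and letting $m\to\infty$ bounds the last probability by $\E D_t^{3/2}$. Finally, $D_t^2\le D_t^{3/2}$. \qed

\subsection{Fluxes}

In this supplement, partitions of probability zero under $p$ are discarded and carry no flux. A \emph{flux} is a function $F(\lambda,\lambda')\ge0$ on pairs of distinct elements of $\cP_4$ that is invariant under permutations and \emph{balanced}:
\[
\sum_{\lambda'}F(\lambda,\lambda')=\sum_{\lambda'}F(\lambda',\lambda)\quad\text{for every }\lambda .
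\]
The probabilities $\Pr(\rho_{t-1}=\lambda,\rho_t=\lambda')$ are an example. For distinct $\pi,\pi'$ in $\cP_2$ or $\cP_3$, define $F(\pi,\pi')$ by summing over all extensions to $[4]$. These functions are again invariant and balanced.

A \emph{path} of length $\ell$ is a sequence $\pi_0,\ldots,\pi_\ell$ in $\cP_m$ with consecutive terms distinct. Its weight is
\[
W(\pi_0,\ldots,\pi_\ell)=\frac{\prod_{j=1}^{\ell}F(\pi_{j-1},\pi_j)}{\prod_{j=1}^{\ell-1}p(\pi_j)} .
\]
A \emph{lift} is a path on more units that restricts to it term by term. We say that $F$ is \emph{Markov to length $\ell$} if every path in $\cP_2$ or $\cP_3$ of length at most $\ell$ has weight equal to the total weight of its lifts to $\cP_4$. The same identity then holds for lifts from $\cP_2$ to $\cP_3$.

Suppose $F$ is Markov to length 2, and take a path $\pi^-,\pi,\pi^+$ in $\cP_2$ or $\cP_3$. For each extension $\lambda$ of $\pi$ by one unit, let $G^+(\lambda)$ be the total flux from $\lambda$ to extensions of $\pi^+$. Let $G^-(\lambda)$ be the total flux into $\lambda$ from extensions of $\pi^-$. Then
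\begin{equation}\label{orth}
\sum_\lambda\frac{G^-(\lambda)G^+(\lambda)}{p(\lambda)}=\frac{\sum_\lambda G^-(\lambda)\,\sum_\lambda G^+(\lambda)}{p(\pi)} .
\end{equation}
In words, the \emph{rates} $G^-/p$ and $G^+/p$ are uncorrelated when $\lambda$ is drawn with probability $p(\lambda)/p(\pi)$. We use two consequences.
\begin{itemize}
\item[(C1)] If $G^+=G^-$, then the common rate is constant in $\lambda$.
\item[(C2)] If the extensions fall into two classes, on each of which both rates are constant, then one of the two rates is constant in $\lambda$.
\end{itemize}
Fact (C1) is the classical reason that weak and strong lumpability agree for reversible chains (Kemeny and Snell 1960, Chapter 6).

Define $\nu$ and $\mu$ by $F(12,1|2)=2\nu p_2$ and $F(1|2,12)=\mu p_{11}$. Balance gives $\mu=2\nu\omega_1$. Also put
\[
a=F(123,12|3),\qquad a'=F(12|3,123),\qquad b=F(12|3,13|2).
\]
The extensions of $12|3$ are
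\[
\lambda_1=124|3,\qquad\lambda_2=12|34,\qquad\lambda_3=12|3|4,
\]
with probabilities $p_{31}$, $p_{22}$ and $p_{211}$, which sum to $p_{21}$.

\subsection{Rigidity of Elementary Fluxes}

\begin{lemma}\label{rigid}
If a nonzero flux is Markov to length 4 and is supported on elementary changes, then $p$ is uniform.
\end{lemma}

\begin{proof}
Since $F\ne0$, invariance and balance give $0<p_2<1$ and $\nu>0$. By \eqref{king}, $p_3$ and $p_4$ are positive.

\emph{Step 1: three units.} There is no flux between $123$ and $1|2|3$. Balance at these two partitions, together with invariance, shows that $F$ is symmetric on $\cP_3$. In particular $a=a'$. Hence (C1) applies at $\pi=12$ and at $\pi=1|2$. Evaluating the constant rates at $123$ and at $13|2$ gives
\[
a=\nu p_3,\qquad a+b=\mu p_{21}.
\]
Here $p_{21}>0$ because $a>0$. With $\beta=b/p_{21}$ and $\omega_2=p_3/p_{21}$, we obtain
\begin{equation}\label{three}
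2\omega_1=\omega_2+\beta/\nu .
\end{equation}

\emph{Step 2: $p_{22}>0$.} If $p_{22}=0$, then almost surely only the largest frequency $x_1$ can be positive. So $p_3=\E x_1^3\ge(\E x_1^2)^{3/2}=p_2^{3/2}$, and
\[
\omega_2\ge\frac{\sqrt{p_2}}{1-\sqrt{p_2}}=\frac{\sqrt{p_2}+p_2}{1-p_2}>2\omega_1 .
\]
This contradicts \eqref{three}. Hence there are two positive frequencies with positive probability, and both $p_{22}$ and $p_{31}$ are positive.

\emph{Step 3: leaving a cluster of four.} Let $A=F(1234,124|3)$. Balance at $1234$ gives $F(124|3,1234)=A$. Take $\pi=123$ and $\pi^\pm=12|3$. Then $G^+$ and $G^-$ both equal $A$ at $1234$, and both have total $a$. So they also agree at the only other extension, $123|4$. By (C1),
\begin{equation}\label{Aeq}
A=\nu p_4 .
\end{equation}

\emph{Step 4: repeating a cycle.} In an elementary lift of $12|3\to13|2$, the unit that moves must be unit 1. So the lifts are
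\[
124|3\to13|24,\qquad12|34\to134|2,\qquad12|3|4\to13|2|4 .
\]
Call their fluxes $u$, $u'$ and $v$, so that $b=u+u'+v$. By invariance, the opposite moves have fluxes $u'$, $u$ and $v$. These opposite moves are all the elementary lifts of $13|2\to12|3$.

The cycle $12|3\to13|2\to12|3$ therefore has one elementary lift starting from each $\lambda_j$, and that lift returns to $\lambda_j$. If the cycle is run $i$ times, its weight is $p_{21}\beta^{2i}$. The lift from $\lambda_j$ has weight $p(\lambda_j)g_j^i$, where
\[
g_1=g_2=\frac{uu'}{p_{31}p_{22}},\qquad g_3=\Big(\frac{v}{p_{211}}\Big)^2 .
\]
The third term is omitted if $p_{211}=0$, in which case $v=0$. The cases $i=1,2$ show that $g$ has mean $\beta^2$ and second moment $\beta^4$ under the probabilities $p(\lambda_j)/p_{21}$. So $g$ is constant. This gives $v=\beta p_{211}$, and then
\[
uu'=\beta^2p_{31}p_{22},\qquad u+u'=b-v=\beta(p_{31}+p_{22}).
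\]
Thus $u$ and $u'$ equal $\beta p_{31}$ and $\beta p_{22}$ in some order. The transposed flux satisfies the same hypotheses, has the same $A$, $\nu$ and $\beta$, and exchanges $u$ and $u'$. We may therefore assume that
\[
u=\beta p_{31},\qquad u'=\beta p_{22}.
\]

\emph{Step 5: joining a cluster.} Take $\pi=12|3$ and $\pi^+=123$. The unit that moves must be unit 3, so $G^+(\lambda_1)=A$ and $G^+(\lambda_2)=u'$. We claim that
\begin{equation}\label{join}
A/p_{31}=u'/p_{22}=\beta .
\end{equation}
If $u=u'$, take $\pi^-=123$. Then $G^-(\lambda_1)=A$ and $G^-(\lambda_2)=u$, and $G^-$ has the same total as $G^+$. So $G^-=G^+$, and (C1) gives \eqref{join}.

If $u\ne u'$, take $\pi^-=13|2$. Then $G^-=(u',u,v)$ and its mean rate is $\beta$. By Step 4, $G^--\beta p=(u'-u,\ u-u',\ 0)$. So \eqref{orth} becomes
\[
(u'-u)\Big(\frac A{p_{31}}-\frac{u'}{p_{22}}\Big)=0,
\]
which again gives \eqref{join}.

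\emph{Step 6: conclusion.} By \eqref{Aeq} and \eqref{join}, $\beta/\nu=p_4/p_{31}=\omega_3$. So \eqref{three} is the identity \eqref{odds}. Since $\omega_1\le\omega_2\le\omega_3$, all three are equal. Then $p_3=p_2^2$, so $X$ has variance zero and $p$ is uniform.
\end{proof}

The use of products of rates around a cycle in Step 4 is in the spirit of Kolmogorov's criterion for reversibility (Kelly 1979).

\section{Proofs of the Main Results}

\subsection{Proof of Proposition \ref{four}}

Suppose the claim fails. Then there is a sequence of chains, indexed by $n$, with $\sum_t\delta_t\ge1$ and $\Delta+\sum_t(\delta_t^2+e_t)\to0$. In particular $\epsilon_n=\max_t\delta_t\to0$. By invariance, nothing changes at a step with $\delta_t=0$, so we delete such steps. We construct a flux that contradicts Lemma~\ref{rigid}.

Put $s_t=\delta_1+\cdots+\delta_t$. For $s\in[s_{t-1},s_t)$ and $\lambda\ne\lambda'$, define
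\[
F_n(s;\lambda,\lambda')=\delta_t^{-1}\Pr(\rho_{t-1}=\lambda,\ \rho_t=\lambda').
\]
Each $F_n(s)$ is a flux that gives total mass one to changes of $Z^{12}$. Its entries are at most 6, since some pair must change. Pass to a subsequence along which $F_n$ converges weak-$*$ in $L^\infty[0,1]$ to a limit $F$. Nonnegativity and linear constraints are preserved, so $F(s)$ is a nonzero flux for almost every $s$. The entries of $F_n$ that are not elementary have integral at most $\sum_te_t\to0$. Hence $F(s)$ is supported on elementary changes for almost every $s$. Fix a Lebesgue point $x\in(0,1)$ of $F$ at which these properties hold.

Let $Q_n(s)$ have off-diagonal entries $F_n(s;\lambda,\lambda')/p(\lambda)$ and zero row sums, and define $Q(s)$ in the same way from $F(s)$. These matrices are uniformly bounded. The transition matrix at step $t$ is $I+\delta_tQ_n(s_{t-1})$.

For small $h>0$ and $0\le j\le4$, let $t_j=\max\{t:s_t\le x+jh\}$. Expanding the product of transition matrices from time $t_{j-1}$ to time $t_j$ gives
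\[
I+\int_{x+(j-1)h}^{x+jh}Q_n(s)\,ds+O(h^2+\epsilon_n).
\]
Let $n\to\infty$ and then $h\to0$. In this iterated limit, the matrix is $I+hQ(x)+o(h)$.

Now take a path $\pi_0,\ldots,\pi_\ell$ in $\cP_m$, with $m\in\{2,3\}$ and $\ell\le4$. Let $E_j$ be the event that $\rho_{t_j}$ restricts to $\pi_j$. Every step of every lift is a change. So, with weights computed from $F(x)$,
\[
\Pr(E_0\cap\cdots\cap E_\ell)=h^\ell\sum_{\text{lifts}}W+o(h^\ell),
\]
\[
\Pr(E_{j-1}\cap E_j)=hF(x;\pi_{j-1},\pi_j)+o(h).
\]
The restriction to $[m]$ is within $\Delta$ of a Markov chain, so
\[
\Pr(E_0\cap\cdots\cap E_\ell)\prod_{j=1}^{\ell-1}p(\pi_j)=\prod_{j=1}^\ell\Pr(E_{j-1}\cap E_j)+O(\Delta).
\]
Let $n\to\infty$, which removes the last term. Then divide by $h^\ell$ and let $h\to0$. We find that the weight of the path equals the total weight of its lifts. Thus $F(x)$ is Markov to length 4, and Lemma~\ref{rigid} shows that $p$ is uniform, a contradiction. \qed

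\subsection{Proof of Theorem \ref{main}}

(a) Let $L=\sum_t\delta_t\ge1$. Since each $\delta_t\le1$, the steps can be divided into consecutive blocks, each with $1\le\sum\delta_t\le3$. There are at least $L/3$ blocks. Apply Proposition~\ref{four} to one block, with $\Delta=0$. By $\delta_t^2\le\E D_t^2$, \eqref{elem} and the Cauchy--Schwarz inequality,
\[
c_1\le8\sum\E D_t^{3/2}\le8\Big(3\sum\E D_t^2\Big)^{1/2}.
\]
Each block therefore contributes at least $c_1^2/192$ to $\sum_t\E D_t^2$, and we may take $c=c_1^2/576$.

(b) Give the units independent uniform labels in $[k]$, and redraw each label independently with probability $\epsilon$ at each step. This model is stationary and consistent. Its transition law is invariant under relabeling, so the induced partitions are Markov. The units are independent, so $D$ is constant by the law of large numbers. Hence $\kappa=\delta\le2\epsilon$. \qed

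\subsection{Proof of Theorem \ref{order}}

Fix $s\ge1$ with $\delta(s)>0$, and let $n=\lceil1/\delta(s)\rceil\le2/\delta(s)$. For $m\in\{2,3,4\}$, let $Y^m_j$ be the restriction of $\rho_{js}$ to $[m]$, for $0\le j\le n$. Let $\hat Y^m$ be the Markov chain whose consecutive pairs have the same laws as those of $Y^m$.

The last $r$ partitions of $[m]$ up to time $js$ are all equal, except on an event of probability at most $6r\delta$. When they are equal, the law of $Y^m_{j+1}$ given the whole past is a function $K(Y^m_j,\cdot)$ of $Y^m_j$ alone. By Jensen's inequality, the law of $Y_{j+1}^m$ given $(Y^m_0,\ldots,Y^m_j)$ and its law given $Y_j^m$ are each within $6r\delta$ of $K(Y^m_j,\cdot)$ in expected total variation. Coupling one step at a time gives
\[
d_{TV}(Y^m,\hat Y^m)\le12nr\delta\le24r\delta/\delta(s).
\]
So Proposition~\ref{four} applies to $\hat Y^4$ with $\Delta=48r\delta/\delta(s)$.

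Let $D(s)$ be the Rand distance at lag $s$. The triangle and Minkowski inequalities give $\E D(s)^2\le s^2\kappa\delta$. Using \eqref{elem} as in the previous proof,
\[
c_1\le\frac{48r\delta}{\delta(s)}+8n\,\E D(s)^{3/2}\le\frac{48r\delta}{\delta(s)}+16s\Big(\frac{\kappa\delta}{\delta(s)}\Big)^{1/2}.
\]
One of the two terms on the right is at least $c_1/2$. Hence $\delta(s)\le C'\delta(r+s^2\kappa)$, with $C'$ depending only on $p$. This bound is trivial when $\delta(s)=0$, so it holds for every $s$.

Since $\delta(\cdot)$ is subadditive, $\delta(\tau)\le C'\delta(\tau/s+1)(r+s^2\kappa)$ for all $s$ and $\tau$. Choose $s=\lceil\sqrt{r/\kappa}\,\rceil$. Then $r+s^2\kappa\le5r$ and $\tau/s\le\tau\sqrt{\kappa/r}$, which proves the theorem with $C=5C'$. \qed

\subsection{Proof of Proposition \ref{explicit}}

Let $F$ be the flux of one step. The weight of a path of length at most 2 is its probability, so $F$ is Markov to length 2. Here $\nu=\delta/(4p_2)$. For $PY(\sigma,M)$ we have $\omega_1=(1-\sigma)/(M+\sigma)$ and $\omega_2=(2-\sigma)/(M+\sigma)$. Hence $2\omega_1\le\omega_2$, that is, $\mu p_{21}\le\nu p_3$.

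Let $d=F(123,1|2|3)$ and $d'=F(1|2|3,123)$, so that $d+d'\le e$. Balance at $123$ gives $3a+d=3a'+d'$, and so $|a-a'|\le e/3$. Put $a_0=\min(a,a')$.

By (C2) at $\pi=12$, one of $2a+d$ and $2a'+d'$ equals $2\nu p_3$. In the first case $a=\nu p_3-d/2$ and $a'=\nu p_3-d/6-d'/3$. The second case is symmetric. So
\begin{equation}\label{a0}
a_0\ge\nu p_3-e/2 .
\end{equation}
By (C2) at $\pi=1|2$, one of $a'+b$ and $a+b$ equals $\mu p_{21}$. Hence $b\le\nu p_3-a_0\le e/2$.

Now take $\pi=12|3$ and $\pi^\pm=123$. The totals of $G^+$ and $G^-$ are $a'$ and $a$. At $\lambda_1$, the fluxes to and from $123|4$ are equal by invariance. Those to and from $1234$ differ by at most $e/4$, by balance at $1234$. Thus $|G^+(\lambda_1)-G^-(\lambda_1)|\le e/4$.

At $\lambda_2$, the fluxes to and from $123|4$ are each at most $b$, because up to a permutation they are lifts of $12|3\to13|2$. Those to and from $1234$ are each at most $e/3$. Thus $G^\pm(\lambda_2)\le5e/6$. Together these bounds give
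\[
\sum_{j=1,3}\min\{G^+(\lambda_j),G^-(\lambda_j)\}\ge a_0-\frac{5e}6-\frac e4=a_0-\frac{13e}{12}.
\]

Let $q=p_{22}/p_{21}$. Drop the term $\lambda_2$ from \eqref{orth} and apply the Cauchy--Schwarz inequality to the other two terms. This gives
\[
(a_0-13e/12)_+^2\le(1-q)\,aa'\le(1-q)\,a_0(a_0+e/3).
\]
The left side is at least $a_0^2-13a_0e/6$, so $qa_0\le5e/2$. With \eqref{a0}, it follows that $\nu p_3\le3e/q$, or
\[
e\ge\frac{\delta}{12}\cdot\frac{p_{22}}{p_{21}}\cdot\frac{p_3}{p_2}=\frac{\delta}{12}\cdot\frac{1-\sigma}{M+3}\cdot\frac{2-\sigma}{M+2}.
\]
This proves the proposition.

For the comparison that follows it, recall that in the process of Teh et al.\ (2011) every two clusters merge at the same rate, say one. On four units, the only jumps that are not elementary are the three mergers of two pairs and their reversals. By reversibility, $e/\delta\to6p_{22}/(2p_{11})=3/\{(M+2)(M+3)\}$. \qed

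\subsection{Proof of Proposition \ref{sharp}}

(a) By symmetry in time, assume the forward condition. Since the two marginals agree, there is a constant $\phi$ such that the conditional mean of $Z_1^{12}-p_2$, given the partition of $[4]$ at time 0, is $\phi(Z_0^{12}-p_2)$. Write $Y^{ij}=Z_1^{ij}-Z_0^{ij}$. Then
\[
\delta=\E(Y^{12})^2=2(1-\phi)p_2p_{11},
\]
\[
\E[Y^{12}Y^{34}]=2(1-\phi)\operatorname{Cov}(Z_0^{12},Z_0^{34})=2(1-\phi)(p_4+p_{22}-p_2^2).
\]
So $\E[Y^{12}Y^{34}]=\kappa_0\delta$. Finally,
\[
\E D^2=\E|Y^{12}Y^{34}|=\E[Y^{12}Y^{34}]+4\Pr(Y^{12}=-1,\ Y^{34}=1).
\]

(b) Let $g$ be the conditional mean of $Z_1^{12}$ given the partition of $[4]$ at time 0. By reversibility, it is also the conditional mean of $Z_{-1}^{12}$. The Markov property for four units gives $\E[Z_{-1}^{12}Z_1^{12}]=\E g^2$. The Markov property for two units gives $\E[Z_{-1}^{12}Z_1^{12}]=\E\{\E(g\mid Z_0^{12})^2\}$. Hence $g$ is a function of $Z_0^{12}$.

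(c) The Pitman--Yor sampling formula gives
\[
p_2p_{11}=\frac{(1-\sigma)(M+\sigma)}{(M+1)^2},\qquad p_4+p_{22}-p_2^2=\frac{2(1-\sigma)(M+\sigma)}{(M+1)^2(M+2)(M+3)} .
\]
This gives the value of $\kappa_0$, and $\kappa\ge\kappa_0$ by (a) and (b).

Teh et al.\ (2011) for $\sigma=0$, and Bertoin (2008) for $0<\sigma<1$, construct exchangeable partition processes in continuous time with the following properties. The restriction to each $[m]$ is a stationary reversible Markov chain with marginal $PY(\sigma,M)$, and each jump either splits one cluster or merges clusters. Observe such a process at spacing $h$. Then $\delta$ is of exact order $h$. The event in (a) needs two jumps, so its probability is $O(h^2)$. Hence $\kappa\to\kappa_0$ as $h\to0$. \qed

\subsection{Proof of Proposition \ref{ddp}}

At each time the $V_{jt}$ are independent $Beta(1,M)$ variables. Given the processes $\zeta$, the units are independent and identically distributed, and their labels have the stick-breaking weights. This gives consistency and the $CRP(M)$ marginal. Stationarity and independence at lag $2n$ are inherited from the moving averages.

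Each Gaussian increment has variance $\sum_s(k_{s+1}-k_s)^2\le3/n^2$. The function $\Phi^{1/M}$ is Lipschitz, so $\|V_{j1}-V_{j0}\|_2\le C/n$. Write $\xi_{ij0}=S-H$ and $\xi_{ij1}=S+H$. Then $S$ and $H$ are independent centered normals with $\operatorname{Var}H\le3/(4n^2)$ and $\operatorname{Var}S\ge1/4$. Hence the probability that $\xi_{ij0}$ and $\xi_{ij1}$ lie on opposite sides of any given level is at most $C/n$.

If the label of a unit changes, there is a first $j$ at which its decision to stop differs between the two times, and it passed every $l<j$ at time 0. A pair can change only if one of its two labels does. Since $D$ is the conditional probability, given $\zeta$, that a pair changes,
\[
D\le2\sum_{j\ge1}\Big(|V_{j1}-V_{j0}|+\frac Cn\Big)\prod_{l<j}(1-V_{l0}).
\]
We have $\E(1-V_{l0})^2=M/(M+2)<1$. So independence over $j$ and Minkowski's inequality give $\E D^2\le C/n^2$. Subadditivity gives $\delta\ge\delta(2n)/(2n)=p_2p_{11}/n$. Therefore $\kappa\le C/n$, and $\delta\le\kappa$ by Jensen's inequality. \qed

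\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Berestycki, J. (2004). Exchangeable fragmentation-coalescence processes and their equilibrium measures. \emph{Electron. J. Probab.} 9, 770--824.
\item Bertoin, J. (2008). Two-parameter Poisson--Dirichlet measures and reversible exchangeable fragmentation-coalescence processes. \emph{Combin. Probab. Comput.} 17, 329--337.
\item Crane, H. (2014). The cut-and-paste process. \emph{Ann. Probab.} 42, 1952--1979.
\item Crane, H. and Towsner, H. (2018). The structure of combinatorial Markov processes. arXiv:1603.05954.
\item De Iorio, M., Favaro, S., Guglielmi, A. and Ye, L. (2023). Bayesian nonparametric mixture modeling for temporal dynamics of gender stereotypes. \emph{Ann. Appl. Stat.} 17.
\item Duan, J. A., Guindani, M. and Gelfand, A. E. (2007). Generalized spatial Dirichlet process models. \emph{Biometrika} 94, 809--825.
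\item Franzolini, B., De Iorio, M. and Eriksson, J. (2023). Conditional partial exchangeability: a probabilistic framework for multi-view clustering. arXiv:2307.01152.
\item Giampino, A., Nipoti, B., Vannucci, M. and Guindani, M. (2024). Local level dynamic random partition models for changepoint detection. arXiv:2407.20085.
\item Kelly, F. P. (1979). \emph{Reversibility and Stochastic Networks}. Wiley.
\item Kemeny, J. G. and Snell, J. L. (1960). \emph{Finite Markov Chains}. Van Nostrand.
\item Lin, A. (2026). Super-lumping Markov chains. arXiv:2612.39704.
\item Paganin, S., Page, G. L. and Quintana, F. A. (2023). Informed random partition models with temporal dependence. arXiv:2311.14502.
\item Page, G. L., Quintana, F. A. and Dahl, D. B. (2022). Dependent modeling of temporal sequences of random partitions. \emph{J. Comput. Graph. Statist.} 31, 614--627. arXiv:1912.11542.
\item Pitman, J. (2006). \emph{Combinatorial Stochastic Processes}. Springer.
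\item Sethuraman, J. (1994). A constructive definition of Dirichlet priors. \emph{Statist. Sinica} 4, 639--650.
\item Shalizi, C. R. and Rinaldo, A. (2013). Consistency under sampling of exponential random graph models. \emph{Ann. Statist.} 41, 508--535.
\item Teh, Y. W., Blundell, C. and Elliott, L. T. (2011). Modelling genetic variations using fragmentation-coagulation processes. \emph{Adv. Neural Inf. Process. Syst.} 24, 819--827.
\item Toto, G. and Canale, A. (2025). Bayesian local clustering of functional data via semi-Markovian random partitions. arXiv:2503.08881.
\end{list}

\end{document}
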